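\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title[Incentive Compatibility of the Synchronized Greedy Mechanism]{A Short Proof of Incentive Compatibility for the Synchronized Greedy Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Schulman and Vazirani that the Synchronized Greedy mechanism is group strategy-proof, under lexicographic preferences, against every coalition whose total demand is at most the supply of each good. The proof never inspects the false bids. It also applies when agents receive goods at arbitrary positive speeds.
\end{abstract}

\maketitle

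\section{Introduction}

One of the simplest ways to share out divisible goods without prices is to let all agents consume at once, each taking her favorite among the goods that remain. This is the Probabilistic Serial (PS) rule of Cr\`es and Moulin~\cite{CM} and Bogomolnaia and Moulin~\cite{BM}. Schulman and Vazirani~\cite{SV} extended it to arbitrary supplies and demands, under the name \textit{Synchronized Greedy (SG) mechanism}. Their main theorem says that when preferences are lexicographic, no agent or coalition can profit by lying, provided that its total demand does not exceed the supply of any good.

Their proof locates a good that a liar has ``sacrificed'' by requesting it too late, and then reconstructs the dishonest run up to that point. In this paper we show that one need not know what the liars do. A lie can help only by delaying the exhaustion of some good. Of the delayed goods, take the one that runs out first under truthful bidding. No member of the coalition can accept less of this good, and every outsider who consumed it now gets more. There is not enough of it for that.

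\subsection*{Parameters of the problem}
There are $m$ divisible goods and $n$ agents. Good $j$ has supply $q_j>0$, agent $i$ has demand $r_i>0$, and $\sum_i r_i\le\sum_j q_j$. An \textit{allocation} is a nonnegative matrix $a=(a_{ij})$ with $\sum_j a_{ij}=r_i$ for each $i$ and $\sum_i a_{ij}\le q_j$ for each $j$. Row $i$ is the \textit{share} of agent $i$. For a set $X$ of goods we put $a_i(X)=\sum_{j\in X}a_{ij}$.

\subsection*{Preferences}
Agent $i$ ranks the goods in a strict order $\pi_i$, her \textit{preference list}. She compares two distinct shares \textit{lexicographically}: she finds the first good in $\pi_i$ on which they differ, and prefers the share that has more of it. This is the ``non-Leontief'' case of~\cite{SV}, the one in which their incentive theorems are stated.

\subsection{Our results}
We prove the following.
\begin{itemize}
\item SG is group strategy-proof against every coalition $S$ with $\sum_{i\in S}r_i\le\min_j q_j$ (Theorem~\ref{thm.group}). This is Theorem~7 of~\cite{SV} in full. Their Theorem~2, for a single agent, and their Corollary~8 are special cases.
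\item Whatever the supplies and demands, a coalition can profit only if, under truthful bidding, it consumes the whole of some good before the mechanism ends (Proposition~\ref{prop.local}).
\item The theorem remains true if each agent has her own time-varying speed, so long as no agent pauses (Theorem~\ref{thm.speeds}).
\end{itemize}
The proof of the first item is our main contribution. The other two are read off from it.

\subsection{Literature}\label{lit}
The closest work is~\cite{SV}, which contains the only earlier proof of the coalition theorem known to us. That proof passes to a minimal coalition, normalizes the false bids, defines sacrificed goods, and selects the one exhausted first. It then establishes three auxiliary statements, on exhaustion times, on the liars' shares, and on the order of their requests. We keep two of its ideas. One is to take a delayed good with least truthful exhaustion time, as in the proof of~\cite[Lemma~3]{SV}. The other is to use an outsider who competes for the critical good. Our change is to make the delayed good itself the critical good, and to control the liars by an inequality that holds for every bid. A single extremal choice then suffices. The minimal coalition, the normalization, the sacrificed goods and the analysis of request orders all disappear.

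For one agent, with unit supplies and demands, the subject goes back to the proof by Bogomolnaia and Moulin~\cite{BM} that PS is weakly strategy-proof. They compare, instant by instant, the sets of agents consuming a given good in the two runs, and repeat the comparison down the liar's list. Comparisons of this kind are still used for extensions of PS; see Bojko~\cite{Bojko} and Sandholtz and Tai~\cite{ST}. The proof below needs neither the instant-by-instant comparison nor the repetition. Cho~\cite{Cho} studied PS under lexicographic preferences independently of~\cite{SV}, and Bogomolnaia~\cite{Bog} used lexicographic strategy-proofness to characterize it. Saban and Sethuraman~\cite{SS} determined, for unit demands, when strategy-proofness is compatible with efficiency and envy-freeness. Huang et al.~\cite{HTYZ} bound the gains from collusion in PS when utilities are additive.

Our one tool, Lemma~\ref{lem.shares}, is not new. The description of shares by exhaustion times is standard; see Che and Kojima~\cite{CK} and Kojima and Manea~\cite{KM}. Its first part is also the observation behind the proof of envy-freeness in~\cite{SV}. We include the proof.

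\section{The Synchronized Greedy Mechanism}

Each agent submits a \textit{bid}, which is a strict order on the goods and need not be her preference list. At each time $t\in[0,1)$, agent $i$ consumes at rate $r_i$ the first good in her bid that is not yet exhausted. Such a good exists, since the total consumed by time $t$ is $t\sum_i r_i<\sum_j q_j$. Her share is what she has consumed by time $1$.

Let $T_j$ be the time at which good $j$ is exhausted, with $T_j=1$ if this does not happen before time $1$. Thus $j$ is available at time $t\in[0,1)$ exactly when $t<T_j$. For a set $X$ of goods put
\[ T(X)=\max_{j\in X}T_j, \qquad T(\emptyset)=0. \]

\begin{lemma}\label{lem.shares}
Let $a$ be the allocation produced by SG from any bids. For every agent $i$ and set $X$ of goods,
\begin{equation}\label{eq.set}
a_i(X)\le r_i\,T(X), \quad\text{with equality if $X$ is a prefix of $i$'s bid.}
\end{equation}
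If $X$ is the set of goods that precede $j$ in $i$'s bid, then
\begin{equation}\label{eq.good}
a_{ij}=r_i\max\{0,\;T_j-T(X)\}.
\end{equation}
\end{lemma}

\begin{proof}
No good of $X$ is consumed after time $T(X)$, which gives the inequality. Before that time some good of $X$ is available, so an agent whose bid begins with $X$ consumes only from $X$. This gives the equality. For~\eqref{eq.good}, subtract the equalities for the prefixes $X\cup\{j\}$ and $X$.
\end{proof}

\section{Incentive Properties of the Mechanism}

\subsection{Group Strategy-Proofness}
Fix a coalition $S$ of agents. Let $\pi$ be a profile of bids in which the members of $S$ are truthful and the other agents, the \textit{outsiders}, bid arbitrarily. A \textit{profitable lie} is a change in the bids of $S$ that leaves no member worse off and some member better off. The mechanism is \textit{group strategy-proof against $S$} if there is never a profitable lie, whatever the members' preferences and the outsiders' bids. It is \textit{strategy-proof} if this holds for every $S$ of size one.

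\begin{theorem}[Schulman and Vazirani]\label{thm.group}
SG is group strategy-proof against every coalition $S$ such that $\sum_{i\in S}r_i\le\min_j q_j$.
\end{theorem}

\begin{corol}
If $\max_i r_i\le\min_j q_j$, then SG is strategy-proof. If the $\ell$ largest demands sum to at most $\min_j q_j$, then SG is group strategy-proof against all coalitions of $\ell$ agents.
\end{corol}

\begin{proof}[Proof of Theorem~\ref{thm.group}]
Let $a,T$ be the allocation and exhaustion times under $\pi$, and let $a',T'$ be those after a change in the bids of $S$ that leaves no member worse off. Call a good $j$ \textit{delayed} if $T'_j>T_j$. We first observe:
\begin{equation}\label{eq.claim}
\text{if $i\in S$ and a prefix $X$ of $\pi_i$ has no delayed good, then $a'_{ij}=a_{ij}$ for all $j\in X$.}
\end{equation}
Otherwise, let $Y\subseteq X$ be the prefix ending at the first good on which the two shares differ. Since $i$ is not worse off, this difference is a gain. So by~\eqref{eq.set},
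\[ r_i\,T'(Y)\;\ge\; a'_i(Y)\;>\;a_i(Y)\;=\;r_i\,T(Y), \]
and $Y$ contains a delayed good, a contradiction.

If no good is delayed, then by~\eqref{eq.claim} no member's share changes, and we are done. So suppose that some good is delayed, and let $B$ be a delayed good with $T_B$ least. Consider any agent $i$ with $a_{iB}>0$, and let $X$ be the set of goods preceding $B$ in $\pi_i$. By~\eqref{eq.good} we have $T(X)<T_B$, so $X$ has no delayed good.
\begin{enumerate}
\item[(a)] If $i\in S$, her share is unchanged on $X$ by~\eqref{eq.claim}. She is not worse off, so $a'_{iB}\ge a_{iB}$.
\item[(b)] If $i\notin S$, her bid is $\pi_i$ in both runs. As $T'_B>T_B$ and $T'(X)\le T(X)$, formula~\eqref{eq.good} gives $a'_{iB}>a_{iB}$.
\end{enumerate}
Now $T_B<T'_B\le1$, so all of $B$ is allocated in $a$. The coalition receives at most $T_B\sum_{i\in S}r_i<q_B$ of it, so case (b) occurs. Hence $\sum_i a'_{iB}>\sum_i a_{iB}=q_B$, which is impossible.
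\end{proof}

\subsection{The Role of the Hypothesis on Supplies and Demands}
The hypothesis was used only to produce an outsider who consumes $B$. We have therefore proved the following, for arbitrary supplies and demands.

\begin{prop}\label{prop.local}
If $S$ has a profitable lie at $\pi$, then under $\pi$ some good is exhausted before time $1$ and is allocated entirely to members of $S$. \qed
\end{prop}

This is what happens in~\cite[Example~6]{SV}, which shows that the hypothesis cannot be dropped. There the manipulating agent, when truthful, has her favorite good to herself and finishes it at time $2/3$.

\section{Incentive Compatibility with Variable Speeds}

In the variable speeds variant of~\cite{BM,SV}, agent $i$ consumes at rate $\eta_i(t)\ge0$. The function $\eta_i$ is fixed independently of the bids, and $F_i(t)=\int_0^t\eta_i(s)\,ds$ satisfies $F_i(1)=r_i$. Schulman and Vazirani show that this variant can be manipulated~\cite[Example~16]{SV}, and attribute the failure to the loss of synchrony. In their example three agents have speed zero on an interval. Such pauses turn out to be the only obstacle.

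\begin{theorem}\label{thm.speeds}
If every $F_i$ is strictly increasing, then the variable speeds variant is group strategy-proof against every coalition $S$ such that $\sum_{i\in S}r_i\le\min_j q_j$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem.shares} gives $a_i(X)\le F_i(T(X))$, with equality for prefixes of $i$'s bid. Accordingly~\eqref{eq.good} becomes $a_{ij}=\max\{0,\,F_i(T_j)-F_i(T(X))\}$. Now repeat the proof of Theorem~\ref{thm.group} with $F_i(t)$ in place of $r_it$. Statement~\eqref{eq.claim}, the inequality $T(X)<T_B$ and case (a) need only that $F_i$ is nondecreasing. Strict monotonicity gives $F_i(T'_B)>F_i(T_B)$ in case (b), and $\sum_{i\in S}F_i(T_B)<\sum_{i\in S}r_i\le q_B$ in the last step.
\end{proof}

\section{Discussion}

The false bids enter the proof only through the inequality in~\eqref{eq.set}, which says that an agent cannot consume faster than her rate or take a good that is gone. So Theorem~\ref{thm.group} would survive even if members of the coalition could switch goods at will during the run, or consume several at once.

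Case (b) is where the rule followed by the outsiders matters: an agent who has started on a good keeps consuming it until it is exhausted. This fails when agents pause. It also fails for the Leontief bundles of~\cite{SV}, where an agent abandons a good as soon as another good in her bundle runs out. These are two of the settings in which Schulman and Vazirani exhibit profitable lies. It would be interesting to know which extensions of PS to constrained problems, such as those of~\cite{Bojko,ST}, admit an equally short argument.

\end{document}
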